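\documentclass[12pt]{amsart}

\usepackage{amsfonts,amsmath,amssymb,amsthm,times}
\usepackage[top=1in, bottom=1in, left=0.9in, right=0.9in]{geometry}
\usepackage[colorlinks=true]{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\n}{\nabla}
\newcommand{\p}{\partial}
\newcommand{\e}{\varepsilon}

\begin{document}

\title[Energy equality in the full Shinbrot range]{Energy Equality at the First Blowup Time for the Navier--Stokes Equations in the Full Shinbrot Range}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
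A weak solution of the 3D Navier--Stokes equations that is regular on $[0,T)$ satisfies the energy equality on $[0,T]$ if it belongs to $L^qL^p$, or only to $L^{q,\infty}L^{p,\infty}$, with $\frac2p+\frac2q\le1$ and $p>2$. This extends Shinbrot's condition, classical for $p\ge4$, to its whole range, and improves a theorem of Leslie and Shvydkoy for every $2<p<4$. For Leray--Hopf solutions with arbitrary singularities the same condition implies strong continuity in $L^2$, and energy equality holds under a family of conditions indexed by the dimension of the set of singular times. The range at the first blowup time is optimal if one admits forces that do no work and have the integrability of the nonlinear term. We also treat fractional dissipation and no-slip boundaries.
\end{abstract}

\maketitle

\section{Introduction}

We study the incompressible Navier--Stokes equations (NSE) on $\R^3$,
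\begin{equation}\label{e:NSE}
\p_t u+u\cdot\n u-\nu\Delta u=-\n\pi,\qquad \n\cdot u=0,
\end{equation}
with viscosity $\nu>0$. By a \emph{weak solution} we mean a distributional solution in $C_w([0,T];L^2)\cap L^2(0,T;H^1)$. It is a \emph{Leray--Hopf solution} if
\begin{equation}\label{e:ei}
\|u(t)\|_2^2+2\nu\int_s^t\|\n u\|_2^2\,dt'\le\|u(s)\|_2^2
\end{equation}
for a.e.\ $s$, including $s=0$, and all $t\in[s,T]$. Such solutions exist for all divergence-free data in $L^2$ \cite{Leray}. Regular solutions satisfy the energy equality
\begin{equation}\label{e:ee}
\|u(t)\|_2^2+2\nu\int_0^t\|\n u\|_2^2\,dt'=\|u(0)\|_2^2 .
\end{equation}
Whether \eqref{e:ee} can fail is open, even at the first time at which regularity is lost.

We recall what is known in terms of the spaces $L^qL^p=L^q(0,T;L^p)$. Lions \cite{Lions} proved \eqref{e:ee} for $u\in L^4L^4$, and Shinbrot \cite{Shinbrot} for $\frac2p+\frac2q\le1$ with $p\ge4$. For $p<4$ the classical condition is the more restrictive $\frac3p+\frac1q\le1$; see \cite{Taniuchi,BY}. These results are also consequences of the Onsager-type criterion of \cite{CCFS}. Cheskidov and Luo \cite{CL1} allowed weak integrability in time on Shinbrot's line for $p>4$. Conditions on the pressure were given by Kukavica \cite{Kukavica} and, recently, by Wang, Wei and Ye \cite{WWY}. Energy equality at a Type-I blowup was proved in \cite{LS2}; see also \cite{CL1,TY}.

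The closest work to this paper is that of Leslie and Shvydkoy \cite{LS1}, who went beyond the classical region at the first blowup time. They cover the singular set, whose dimension is at most one by \cite{CKN}, and insert the resulting cutoff in the local energy equality. Their Theorem~1.1 gives \eqref{e:ee} on $[0,T]$ for a suitable weak solution $u\in L^qL^p$ that is regular on $[0,T)$, in each of the cases
\begin{equation}\label{e:LS}
\frac2p+\frac2q\le1,\ \ 3\le q\le p;\qquad
\frac2p+\frac2q<1,\ \ 3\le p<q;\qquad
\frac7p-\frac6{p^2}+\frac2q<2,\ \ 2<p<3.
\end{equation}
To our knowledge this is the best available range for $2<p<4$. It omits Shinbrot's line for $3\le p<4$, and for $p<3$ it omits the whole region between that line and a parabola. Our main result closes both gaps. We write $L^{p,\infty}$ for weak $L^p$, with $L^{\infty,\infty}=L^\infty$.

\begin{theorem}\label{t:main}
Let $u$ be a weak solution on $[0,T]$ which is regular on $[0,T)$, or which merely satisfies \eqref{e:ee} for $t<T$. Suppose that $u\in L^{q,\infty}L^{p,\infty}$, where
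\begin{equation}\label{e:range}
\frac2p+\frac2q\le1,\qquad 2<p\le\infty .
\end{equation}
Then \eqref{e:ee} holds on $[0,T]$, and $u(t)\to u(T)$ strongly in $L^2$ as $t\uparrow T$.
\end{theorem}

For $2<p<3$, condition \eqref{e:LS} reads $q>\frac{p}{2p-3}\cdot\frac{2p}{p-2}$, whereas \eqref{e:range} reads $q\ge\frac{2p}{p-2}$. The factor that is removed tends to $2$ as $p\downarrow2$. The conditions on Shinbrot's line become weaker as $p$ decreases (see \eqref{e:nest}), so this is the most general part of the line.

The proof uses neither suitability nor partial regularity. It rests on the following unconditional fact: only velocities far above the self-similar size can carry a jump of the energy.

\begin{theorem}\label{t:slow}
Let $u$ be any weak solution, $t_0\in[0,T]$ and $M>0$. Then
\[
u(t)\,\chi_{\{|u(t)|\le M|t-t_0|^{-1/2}\}}\to u(t_0)\quad\text{strongly in }L^2\text{ as }t\to t_0 .
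\]
\end{theorem}

The method also allows us to drop the assumption of regularity before $T$. For a Leray--Hopf solution let $\Sigma$ be the set of singular times, that is, of those $t\in(0,T]$ having no neighborhood on which $u\in L^\infty H^1$. Let $\cH^\delta$ denote Hausdorff measure.

\begin{theorem}\label{t:gen}
Let $u$ be a Leray--Hopf solution on $[0,T]$.
\begin{enumerate}
\item If $u\in L^{q,\infty}L^{p,\infty}$ and \eqref{e:range} holds, then $u\in C([0,T];L^2)$. If in addition $\Sigma$ is countable, then \eqref{e:ee} holds on $[0,T]$.
\item Let $0\le\delta\le\frac12$ and suppose that $\Sigma$ has $\sigma$-finite $\cH^\delta$ measure. If $u\in L^qL^{p,\infty}$ with
\begin{equation}\label{e:delta}
\frac{1+\delta}p+\frac{1-\delta}q\le\frac12,\qquad 2<p<4,
\end{equation}
then \eqref{e:ee} holds on $[0,T]$.
\end{enumerate}
\end{theorem}

In the coordinates $(\frac1p,\frac1q)$ the lines in \eqref{e:delta} pivot about the Lions space $L^4L^4$. The value $\delta=0$ gives Shinbrot's line. The value $\delta=\frac12$ is always admissible \cite{Leray,Scheffer} and gives the classical condition $\frac3p+\frac1q\le1$. Thus every bound $\delta<\frac12$ on the dimension of $\Sigma$ enlarges the classical region.

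Our tool is a truncation of the kinetic energy in the amplitude of the velocity. Such truncations go back to the renormalization of DiPerna and Lions \cite{DL} and appear in Vasseur's proof of partial regularity \cite{Vasseur}. They were applied to energy equality by Demmel and Wiedemann \cite{DW} and in \cite{WWY}, where the level is sent to infinity on a fixed time interval. Here the level is tied to the distance from the singular time, and the pressure is controlled by the div--curl theorem of \cite{CLMS}.

Section~\ref{s:setup} contains the truncated energy balance. Section~\ref{s:first} proves Theorems~\ref{t:main} and~\ref{t:slow}, together with sharper and local versions. It also shows that \eqref{e:range} is optimal in a class of forced equations to which the proof applies unchanged. We do not prove optimality for the unforced equations, which would require a solution that blows up, and the unconditional case $p=2$ remains open. General singularities are treated in Section~\ref{s:gen}, and fractional dissipation and bounded domains in Section~\ref{s:frac}.

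\section{Setup}\label{s:setup}

We write
\[
E(t)=\|u(t)\|_2^2,\qquad E_0=\sup_{[0,T]}E,\qquad G(t)=E(t)+2\nu\int_0^t\|\n u\|_2^2\,dt' .
\]
The energy equality says that $G$ is constant. If $G$ is constant on $[0,T)$, then $E(t)$ has a limit as $t\uparrow T$, and by weak continuity the defect $\Theta=G(0)-G(T)$ satisfies
\begin{equation}\label{e:Theta}
\Theta=\lim_{t\uparrow T}\|u(t)-u(T)\|_2^2=\lim_{t\uparrow T}\langle u(t)-u(T),u(t)\rangle .
\end{equation}

\subsection{The nonlinear term}
Let $\PP$ be the Leray projection and $\QQ=I-\PP$. By \cite[Theorem II.1]{CLMS}, if $v,w\in H^1$ and $\n\cdot v=0$, then $v\cdot\n w$ lies in the Hardy space, with norm at most $C\|v\|_2\|\n w\|_2$. The Riesz transforms are bounded on the Hardy space \cite{Stein}, so
\begin{equation}\label{e:CLMS}
\|\PP(v\cdot\n w)\|_1+\|\QQ(v\cdot\n w)\|_1\le C\|v\|_2\|\n w\|_2 .
\end{equation}
Every weak solution therefore satisfies
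\begin{equation}\label{e:heat}
u\in C_w([0,T];L^2)\cap L^2H^1,\qquad \p_tu-\nu\Delta u=g\in L^2L^1,
\end{equation}
with $g=-\PP(u\cdot\n u)$.

\subsection{The truncated energy}
For $K>0$ and $z\in\R^3$ put
\[
T_K(z)=z\min\{1,K/|z|\},\qquad \beta_K(z)=|z|^2-(|z|-K)_+^2 .
\]
The map $T_K$ is the projection onto the closed ball of radius $K$, so it is $1$-Lipschitz. Moreover $\n\beta_K=2T_K$ and $|z-T_K(z)|=(|z|-K)_+$. We split $E=E_K+H_K$, where
\[
E_K(t)=\int\beta_K(u(t))\,dx,\qquad H_K(t)=\int(|u(t)|-K)_+^2\,dx .
\]
The next identity holds between \emph{all} pairs of times, singular or not.

\begin{lemma}\label{l:bal}
If $u$ satisfies \eqref{e:heat}, then for all $K>0$ and $0\le s\le t\le T$,
\begin{equation}\label{e:bal}
E_K(t)-E_K(s)=2\int_s^t\!\!\int g\cdot T_K(u)\,dx\,dt'-2\nu\int_s^t\!\!\int\n u:\n T_K(u)\,dx\,dt' .
\end{equation}
\end{lemma}

\begin{proof}
Let $u_\e,g_\e$ be mollifications in space. Then $\p_tu_\e=\nu\Delta u_\e+g_\e\in L^2L^2$. Being weakly continuous, $u_\e$ agrees at every time with its absolutely continuous $L^2$-valued representative. The functional $v\mapsto\int\beta_K(v)$ is $C^1$ on $L^2$, with derivative $2T_K(v)$. The chain rule and an integration by parts give \eqref{e:bal} for $u_\e,g_\e$.

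As $\e\to0$, we have $u_\e(t)\to u(t)$ in $L^2$ for every $t$, so the left side converges. The fields $T_K(u_\e)$ converge to $T_K(u)$ in $L^2L^2$ and are bounded in $L^2H^1$ and in $L^\infty L^\infty$. They therefore converge weakly in the first space and weakly-$*$ in the second. Since $\n u_\e\to\n u$ in $L^2L^2$ and $g_\e\to g$ in $L^1L^1$, the right side converges too.
\end{proof}

\subsection{The integrability condition}
For $2<p<\infty$ set
\[
\Lambda_p(t)=\|u(t)\|_{p,\infty}^{p/(p-2)},\qquad\text{where}\quad\|v\|_{p,\infty}=\sup_{\lambda>0}\lambda\,|\{|v|>\lambda\}|^{1/p},
\]
and set $\Lambda_\infty(t)=\|u(t)\|_\infty$. Integrating the distribution function gives, for $p<\infty$,
\begin{equation}\label{e:tail}
H_K(t)\le\int_{\{|u(t)|>K\}}|u(t)|^2\,dx\le\frac p{p-2}\Big(\frac{\Lambda_p(t)}K\Big)^{p-2}.
\end{equation}
Splitting $u$ at the level $\Lambda_p(t)$ gives in the same way
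\begin{equation}\label{e:nest}
\Lambda_r(t)^{r-2}\le\|u(t)\|_r^r\le C(p,r,E_0)\,\Lambda_p(t)^{r-2},\qquad 2<r<p\le\infty .
\end{equation}

If $u\in L^{q,\infty}L^{p,\infty}$ and \eqref{e:range} holds, then $\Lambda_p\in L^{2,\infty}(0,T)$. This is the only form in which that hypothesis is used, so by \eqref{e:nest} we may always take $p<\infty$. It provides a constant $A$ such that every interval $J\subset[0,T]$ of length $\tau$ satisfies
\begin{equation}\label{e:good}
|\{t\in J:\Lambda_p(t)\le A\tau^{-1/2}\}|\ge\tau/2 .
\end{equation}

\section{Energy equality at the first time of blowup}\label{s:first}

In this section the equation enters only through \eqref{e:heat}. Given $t_0\in[0,T]$, put
\[
\omega(t)=\Big|\int_{t_0}^t\|g(t')\|_1\,dt'\Big| .
\]
Since $g\in L^2L^1$, the Cauchy--Schwarz inequality gives $\omega(t)=o(|t-t_0|^{1/2})$ as $t\to t_0$.

\subsection{Strong convergence of the slow part}

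\begin{proposition}\label{p:slow}
Assume \eqref{e:heat}. Let $t_j\to t_0$ and $K_j\to\infty$, with $K_j\omega(t_j)\to0$. Then
\[
v_j:=u(t_j)\,\chi_{\{|u(t_j)|\le K_j\}}\to u(t_0)\quad\text{in }L^2 .
\]
\end{proposition}

\begin{proof}
The difference $u(t_j)-v_j$ is bounded in $L^2$, and its $L^1$ norm is at most $E_0/K_j$. Hence it tends to zero weakly in $L^2$, and $v_j\rightharpoonup u(t_0)$. Pointwise, $|v_j|^2\le\beta_{K_j}(u(t_j))$. Using Lemma~\ref{l:bal} with $|T_K(u)|\le K$ and $|\n T_K(u)|\le|\n u|$, we obtain
\[
\|v_j\|_2^2\le E_{K_j}(t_j)\le E_{K_j}(t_0)+2K_j\omega(t_j)+2\nu\Big|\int_{t_0}^{t_j}\|\n u\|_2^2\,dt\Big|\le\|u(t_0)\|_2^2+o(1).
\]
Together with weak convergence, this implies strong convergence.
\end{proof}

Theorem~\ref{t:slow} is the case $K_j=M|t_j-t_0|^{-1/2}$. When $G$ is constant on $[0,T)$, it gives an exact formula for the defect: for every $M>0$,
\[
\Theta=\lim_{t\uparrow T}\int_{\{|u(t)|>M(T-t)^{-1/2}\}}|u(t)|^2\,dx .
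\]

\begin{corollary}\label{c:seq}
Assume \eqref{e:heat} and let $2<p<\infty$. If $t_j\to t_0$ and $\Lambda_p(t_j)\,\omega(t_j)\to0$, then $u(t_j)\to u(t_0)$ in $L^2$. This applies in particular if $|t_j-t_0|^{1/2}\Lambda_p(t_j)$ is bounded.
\end{corollary}

\begin{proof}
Let $L_j=1+\Lambda_p(t_j)$ and $\eta_j=L_j\omega(t_j)+1/j$, so that $\eta_j\to0$. Take $K_j=L_j\eta_j^{-1/2}$. Then $K_j\to\infty$ and $K_j\omega(t_j)\le\eta_j^{1/2}$, so Proposition~\ref{p:slow} applies. Also $\Lambda_p(t_j)/K_j\le\eta_j^{1/2}$, so $u(t_j)-v_j\to0$ in $L^2$ by \eqref{e:tail}.
\end{proof}

\subsection{The main result}

\begin{theorem}\label{t:sharp}
Assume \eqref{e:heat}, and suppose that $G$ is constant on $[0,T)$. Then $\Theta=0$ provided that, for some $2<p<\infty$, one of the following holds:
\begin{gather}
\liminf_{t\uparrow T}\,(T-t)^{\frac12-\frac1p}\|u(t)\|_{p,\infty}<\infty, \label{e:liminf}\\
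\int_{T'}^T\frac{dt}{(T-t)^2\Lambda_p(t)^2}=\infty\quad\text{for every }T'<T. \label{e:osgood}
\end{gather}
\end{theorem}

\begin{proof}
Take $t_0=T$ and suppose that $\Theta>0$. By \eqref{e:Theta} and Corollary~\ref{c:seq}, there are $c>0$ and $T'<T$ such that $\Lambda_p(t)\ge c/\omega(t)$ on $(T',T)$. Since $\omega(t)=o((T-t)^{1/2})$, condition \eqref{e:liminf} fails. So does \eqref{e:osgood}, because Hardy's inequality gives
\[
c^2\int_{T'}^T\frac{dt}{(T-t)^2\Lambda_p(t)^2}\le\int_{T'}^T\Big(\frac{\omega(t)}{T-t}\Big)^2dt\le4\int_{T'}^T\|g\|_1^2\,dt<\infty . \qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:main}]
We may assume that $p<\infty$. Applying \eqref{e:good} to $J=(T-\tau,T)$ and letting $\tau\to0$, we obtain \eqref{e:liminf}. Hence $\Theta=0$, and both assertions follow from \eqref{e:Theta}.
\end{proof}

\begin{remark}
The result localizes. Suppose that $u$ is regular on $[0,T)$ and that the integrability hypothesis of Theorem~\ref{t:main} holds only on an open set $\Omega\subset\R^3$. Use Proposition~\ref{p:slow} on $\R^3$ and \eqref{e:tail} on $\Omega$. The same proof then gives $t_j\uparrow T$ with $u(t_j)\to u(T)$ in $L^2(\Omega)$. Since $u\in L^3L^3$ and $\pi\in L^{3/2}L^{3/2}$, the local energy equality passes to the time $T$ for all test functions supported in $\Omega$.
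\end{remark}

\subsection{Optimality in the presence of a force}
The nonlinear term is divergence-free after projection, lies in $L^2L^1$, and does no work on a regular solution. We now admit forces with the same three properties. Let $\mathcal F$ be the class of pairs $(u,f)$, smooth and divergence-free for $t<T$, such that
\[
u\in C_w([0,T];L^2)\cap L^2H^1,\qquad f\in L^2L^1,\qquad \p_tu-\nu\Delta u+\PP(u\cdot\n u)=f,
\]
and \eqref{e:ee} holds for $t<T$. Every such $u$ satisfies \eqref{e:heat}, so Theorems~\ref{t:main} and~\ref{t:sharp} hold in $\mathcal F$. In this class neither \eqref{e:range} nor \eqref{e:osgood} can be weakened. The construction below is an elementary gluing in time of intermittent blocks, in the spirit of the forced examples of Cheskidov and Luo \cite{CL2}.

\begin{proposition}\label{p:opt}
Let $T=1$, and let $\Phi:(0,1]\to(0,\infty)$ be nonincreasing with $\int_0^1\tau^{-2}\Phi(\tau)^{-2}d\tau<\infty$. There is $(u,f)\in\mathcal F$ with $\Theta>0$ such that
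\[
\|u(t)\|_\infty\le C\,\Phi(1-t),\qquad\|f(t)\|_2\le C(1-t)^{-1}.
\]
In particular, one such $u$ belongs to $L^\infty L^2$ and to all $L^qL^p$ with $p\ge2$ and $\frac2p+\frac2q>1$.
\end{proposition}

\begin{proof}
For $k\ge0$ put $\tau_k=2^{-k}$ and $\Phi_k=\Phi(\tau_k)$. By monotonicity, $\sum_k\tau_k^{-1}\Phi_k^{-2}<\infty$. Define
\[
N_k=\lceil\Phi_k^{-5}\tau_k^{-3}\rceil,\qquad U_k=(N_k\tau_k^3)^{-1/5},\qquad \ell_k=U_k\tau_k,\qquad \e_k=\tau_k\ell_k^{-2}=\tau_k^{-1}U_k^{-2}.
\]
Then $U_k\le\Phi_k$ and $N_kU_k^2\ell_k^3=1$. Since $U_k^{-5}\le\Phi_k^{-5}+\tau_k^3$, we have $\e_k\le\tau_k^{-1}\Phi_k^{-2}+\tau_k^{1/5}$. Thus $\sum\e_k<\infty$ and $U_k\to\infty$. As $N_k\ell_k=\e_k^2$ is summable, we can place balls $B_{\ell_k}(x_{k,i})$, $k\ge0$, $1\le i\le N_k$, disjointly in a bounded set. Fix a divergence-free $V\in C_0^\infty(B_1)$ with $\|V\|_2=1$, and let
\[
v_k(x)=U_k\sum_{i=1}^{N_k}V\Big(\frac{x-x_{k,i}}{\ell_k}\Big),\qquad\text{so that}\quad\|\n^mv_k\|_r=\|\n^mV\|_r\,U_k^{1-2/r}\ell_k^{-m}.
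\]

Set $w=v_0$ on $[0,\frac12]$. On $J_k=[1-\tau_k,1-\tau_{k+1}]$, $k\ge1$, set
\[
w=\cos\theta_k(t)\,v_{k-1}+\sin\theta_k(t)\,v_k,
\]
where $\theta_k$ increases smoothly from $0$ to $\pi/2$, is constant near the endpoints, and satisfies $|\theta_k'|\le C/\tau_k$. Then $\|w\|_2=1$ and $\|w(t)\|_\infty\le C\Phi(1-t)$. On $J_k$ we have $\|\n w\|_2^2\le C(\e_{k-1}+\e_k)/\tau_k$, so $\n w\in L^2L^2$. Let
\[
\rho(t)=\exp\Big(-\nu\int_0^t\|\n w\|_2^2\,dt'\Big),\qquad u=\rho w,\qquad f=\p_tu-\nu\Delta u+\PP(u\cdot\n u).
\]
Then $E=\rho^2$, so \eqref{e:ee} holds for $t<1$. Since $\|u(t)\|_1\to0$, the weakly continuous extension has $u(1)=0$. Hence $\Theta=\rho(1)^2>0$.

It remains to estimate $f$ on $J_k$. Below, $m$ ranges over $\{k-1,k\}$. We have $|\rho'|+\ell_m^{-2}\le C/\tau_k$, and therefore
\[
\|\p_tu\|_r+\|\Delta u\|_r\le C\tau_k^{-1}\sum_mU_m^{1-2/r},\qquad r=1,2 .
\]
The blocks have disjoint supports, so $\|\PP(u\cdot\n u)\|_2\le C\sum_mU_m/\ell_m\le C/\tau_k$. By \eqref{e:CLMS}, $\|\PP(u\cdot\n u)\|_1\le C\sum_m\ell_m^{-1}$. Altogether $\|f\|_2\le C/\tau_k$ and $\|f\|_1\le C\sum_m\ell_m^{-1}$. The latter gives $\int_{J_k}\|f\|_1^2\,dt\le C(\e_{k-1}+\e_k)$, which is summable.

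For the last assertion take $\Phi(\tau)=\tau^{-1/2}\log(e/\tau)$ and use $\|u\|_p\le\|u\|_2^{2/p}\|u\|_\infty^{1-2/p}$.
\end{proof}

\section{General singularities}\label{s:gen}

We now prove Theorem~\ref{t:gen}. Throughout this section $u$ is a Leray--Hopf solution of \eqref{e:NSE}.

\subsection{Continuity of the energy}
Assume the hypothesis of part (1), with $p<\infty$, and fix $t_0\in[0,T]$. By \eqref{e:good}, on each side of $t_0$ that lies in $[0,T]$ there are times $s_j\to t_0$ from which \eqref{e:ei} holds and for which $|s_j-t_0|^{1/2}\Lambda_p(s_j)\le A$. Corollary~\ref{c:seq} gives $G(s_j)\to G(t_0)$.

Using the sequence on the right, we get $G(t)\le\lim_jG(s_j)=G(t_0)$ for every $t>t_0$. So $G$ is nonincreasing on $[0,T]$. Its one-sided limits exist, and the sequences $s_j$ show that they equal $G(t_0)$. Thus $G$ and $E$ are continuous, and weak continuity yields $u\in C([0,T];L^2)$.

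It follows that $\mu=-dG$ is a finite nonnegative measure on $[0,T]$ without atoms, and \eqref{e:ee} is equivalent to $\mu=0$. Near a time outside $\Sigma\cup\{0\}$ we have $u\in L^4L^4$, so $G$ is constant there by \cite{Lions}. Hence $\mu$ is carried by $\Sigma$. If $\Sigma$ is countable, then $\mu=0$. This proves part (1).

\subsection{The flux through an amplitude level}
For part (2) we must add the contributions of many time intervals, and the bound $K\|g\|_1$ for the flux is too crude. The next lemma shows that the flux is small when little energy lies above the level $K$. Besides \eqref{e:CLMS}, it uses the inequality $\|h\|_4^2\le C\|h\|_2\|h\|_{BMO}$ of \cite[Lemma~1]{KT} and the boundedness of $\QQ$ from $L^\infty$ to $BMO$ \cite{Stein}.

\begin{lemma}\label{l:flux}
If $v\in H^1$ is divergence-free and $K>0$, then
\[
\Big|\int\PP(v\cdot\n v)\cdot T_K(v)\,dx\Big|\le CK\,\|(|v|-K)_+\|_2\,\|\n v\|_2 .
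\]
\end{lemma}

\begin{proof}
Put $a=T_K(v)$, $b=v-a$ and $h=\QQ a=-\QQ b$. These fields lie in $H^1\subset L^3$, and $v\cdot\n v\in L^{3/2}$. We have $|b|=(|v|-K)_+$, $\|h\|_2\le\|b\|_2$ and $\|h\|_{BMO}\le CK$. Since $\beta_K(v)\in H^1$ and $\n\cdot v=0$,
\[
\int(v\cdot\n v)\cdot a\,dx=\frac12\int v\cdot\n\beta_K(v)\,dx=0 .
\]
The integral to be estimated therefore equals $-\int(v\cdot\n v)\cdot h\,dx$. We decompose the transporting field as $v=a+\PP b-h$ and estimate the three terms:
\begin{align*}
\Big|\int(a\cdot\n v)\cdot h\Big|&\le K\|\n v\|_2\|b\|_2,\\
\Big|\int(\PP b\cdot\n v)\cdot h\Big|&=\Big|\int\QQ(\PP b\cdot\n v)\cdot a\Big|\le CK\|b\|_2\|\n v\|_2,\\
\Big|\int(h\cdot\n v)\cdot h\Big|&\le\|h\|_4^2\|\n v\|_2\le CK\|b\|_2\|\n v\|_2 .
\end{align*}
The second line uses \eqref{e:CLMS}, which applies because $\PP b$ is divergence-free.
\end{proof}

For $s<t$ we have
\[
G(s)-G(t)=E_K(s)-E_K(t)+H_K(s)-H_K(t)-2\nu\int_s^t\|\n u\|_2^2\,dt' .
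\]
We insert \eqref{e:bal} and use $\n u:\n T_K(u)\le|\n u|^2$, $H_K(t)\ge0$ and Lemma~\ref{l:flux}. This gives, with an absolute constant $C_0$,
\begin{equation}\label{e:key}
G(s)-G(t)\le H_K(s)+C_0K\int_s^tH_K^{1/2}\,\|\n u\|_2\,dt' .
\end{equation}

\subsection{Dimension of the defect measure}
Condition \eqref{e:delta} is equivalent to
\begin{equation}\label{e:exp}
\frac p2-2\ge(\delta-1)\Big(1-\frac pq\Big),\qquad 2<p<4 .
\end{equation}
It forces $q>p$, and hence implies \eqref{e:range}. Part (1) therefore applies and $\mu$ is defined. Part (2) follows from the next proposition, since $\mu$ is carried by $\Sigma$.

\begin{proposition}\label{p:dim}
Let $0\le\delta\le\frac12$, and suppose that $u\in L^qL^{p,\infty}$ with \eqref{e:delta}. Then $\mu(B)=0$ for every Borel set $B\subset[0,T]$ with $\cH^\delta(B)<\infty$.
\end{proposition}

\begin{proof}
Since $\mu$ has no atoms, we may take $B\subset(0,T)$. For $t\in B$ let $I_r=[t-r,t+r]$, where $r\le1$ is so small that $I_{2r}\subset(0,T)$. Fix an integer $M\ge1$ and take $K=Mr^{-1/2}$.

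For $s\in[t-2r,t-r]$ we have $\mu(I_r)\le G(s)-G(t+r)$. Applying \eqref{e:key}, averaging in $s$ and using Young's inequality, we find
\[
\mu(I_r)\le\frac2r\int_{I_{2r}}H_K\,dt'+\frac{C_0^2M^2}4\int_{I_{2r}}\|\n u\|_2^2\,dt' .
\]
Write $N=\|u(\cdot)\|_{p,\infty}\in L^q(0,T)$. By \eqref{e:tail}, $H_K/r\le CM^{2-p}r^{p/2-2}N^p$. If $q<\infty$, Young's inequality and \eqref{e:exp} give
\[
r^{p/2-2}N^p\le N^q+r^{(p/2-2)/(1-p/q)}\le N^q+r^{\delta-1}.
\]
If $q=\infty$, the left side is at most $Cr^{\delta-1}$. In both cases
\begin{equation}\label{e:iter}
\mu(I_r)\le\lambda_M(I_{2r})+C_1M^{2-p}r^\delta ,
\end{equation}
where $\lambda_M$ is a finite absolutely continuous measure independent of $t$ and $r$, and $C_1$ is independent of $M$, $t$ and $r$.

The set $B$ is Lebesgue null, so $\lambda_M(B)=0$. By the differentiation theorem for Radon measures \cite[Theorem~2.12]{Mattila}, for $\mu$-a.e.\ $t\in B$ we have $\lambda_M(I_r)/\mu(I_r)\to0$ as $r\to0$, for every $M$. Fix such a $t$ and put $\phi(r)=r^{-\delta}\mu(I_r)$. Then \eqref{e:iter} gives
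\[
\phi(r)\le\tfrac12\phi(2r)+C_1M^{2-p},\qquad r\le r_0(t,M).
\]
Since $\phi$ is bounded on $[r_0,2r_0]$, iteration yields $\limsup_{r\to0}\phi(r)\le2C_1M^{2-p}$. Letting $M\to\infty$, we see that the upper $\delta$-density of $\mu$ vanishes at $\mu$-a.e.\ point of $B$. A Borel set $B'$ on which this density is at most $\eta$ satisfies $\mu(B')\le2^\delta\eta\,\cH^\delta(B')$; see \cite[Theorem~6.9]{Mattila}. As $\eta>0$ is arbitrary and $\cH^\delta(B)<\infty$, we conclude that $\mu(B)=0$.
\end{proof}

\begin{remark}
Section~4 of \cite{LS1} considers a compact space-time singular set with finite $d$-dimensional parabolic Hausdorff measure, $0<d<1$. Its projection to the time axis has finite $\cH^{d/2}$ measure and carries $\mu$. Proposition~\ref{p:dim} therefore gives \eqref{e:ee} when $\frac{2+d}p+\frac{2-d}q\le1$ and $2<p<4$. For $p\le3$ the condition of \cite{LS1} is $\frac{4-d}p+\frac{2-d}q\le\frac{5-2d}3$. The two agree at $p=3$, and ours is strictly weaker for every $p<3$. For $p>3$, \cite{LS1} gains from the spatial smallness of the set, which we do not use.
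\end{remark}

\section{Fractional NSE and bounded domains}\label{s:frac}

In these settings we replace Lemma~\ref{l:bal} by testing the equation against a truncation of the velocity at one fixed time. The defect $\Theta$ again satisfies \eqref{e:Theta}. Consequently, if $t=t(\tau)\uparrow T$ as $\tau\to0$ and $\varphi=\varphi(\tau)\in L^2$, then
\begin{equation}\label{e:dual}
\Theta\le\limsup_{\tau\to0}\Big(|\langle u(t)-u(T),\varphi\rangle|+2E_0^{1/2}\|u(t)-\varphi\|_2\Big).
\end{equation}

\subsection{Fractional dissipation}
Consider \eqref{e:NSE} with $-\Delta$ replaced by $(-\Delta)^\gamma$. Weak solutions lie in $C_w([0,T];L^2)\cap L^2H^\gamma$, and $\|\n u\|_2$ is replaced by $\|u\|_{\dot H^\gamma}$ in \eqref{e:ee}.

\begin{theorem}\label{t:frac}
Let $\frac12\le\gamma<\frac54$, and let $u$ be a weak solution satisfying the energy equality on $[0,T)$. If $u\in L^{q,\infty}L^{p,\infty}$ with
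\begin{equation}\label{e:frac}
\frac{2\gamma-1}p+\frac\gamma q\le\frac{2\gamma-1}2,\qquad 2<p\le\infty,
\end{equation}
then the energy equality holds on $[0,T]$.
\end{theorem}

For $\frac12<\gamma<1$ this line appears in \cite[Section~5.1]{LS1}, for $p\ge3$, with strict inequality when $p<q$, and for singular sets of dimension at most $5-4\gamma$. Theorem~\ref{t:frac} has none of these restrictions.

\begin{proof}
Let $\sigma=1-\frac1{2\gamma}$. Condition \eqref{e:frac} gives $\Lambda_p\in L^{1/\sigma,\infty}$, and by \eqref{e:nest} we may take $p<\infty$. Put $D(\tau)=\int_{T-\tau}^T\|u\|_{\dot H^\gamma}^2\,dt$, which tends to zero with $\tau$. As in \eqref{e:good}, and by Chebyshev's inequality, there is $t\in(T-\tau,T)$ with
\begin{equation}\label{e:choice}
\Lambda_p(t)\le A\tau^{-\sigma},\qquad\tau\|u(t)\|_{\dot H^\gamma}^2\le3D(\tau).
\end{equation}
Fix $M\ge1$ and set
\[
K=M\tau^{-\sigma},\qquad r=M^2\tau^{1/(2\gamma)},\qquad\varphi=e^{r^2\Delta}\PP T_K(u(t)).
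\]
The Oseen kernel, that is, the kernel of $\n e^{\Delta}\PP$, is $O((1+|x|)^{-4})$ and hence integrable \cite[Chapter~11]{LR}. Thus $\|\n\varphi\|_\infty\le CK/r$. Also $\|\varphi\|_{\dot H^\gamma}\le Cr^{-\gamma}E_0^{1/2}$. Testing the equation against $\varphi$ on $[t,T]$ gives
\[
|\langle u(t)-u(T),\varphi\rangle|\le C\frac{\tau K}r+Cr^{-\gamma}\tau^{1/2}D(\tau)^{1/2}\le\frac CM+CD(\tau)^{1/2}.
\]
Next, $u(t)-\varphi=(I-e^{r^2\Delta})u(t)+e^{r^2\Delta}\PP\big(u(t)-T_K(u(t))\big)$. By \eqref{e:tail} and \eqref{e:choice},
\[
\|u(t)-\varphi\|_2\le r^\gamma\|u(t)\|_{\dot H^\gamma}+H_K(t)^{1/2}\le CM^{2\gamma}D(\tau)^{1/2}+CM^{1-p/2}.
\]
Now \eqref{e:dual} gives $\Theta\le C(M^{-1}+M^{1-p/2})$, with $C$ independent of $M$. Let $M\to\infty$.
\end{proof}

\subsection{No-slip boundaries}

\begin{theorem}\label{t:bdry}
Theorem~\ref{t:main} holds on any smooth bounded domain $\Omega\subset\R^3$ with the boundary condition $u|_{\p\Omega}=0$, including the case of singularities on $\p\Omega$.
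\end{theorem}

\begin{proof}
By \eqref{e:nest} we may lower $p$ and assume that $p<\infty$, $\frac1p+\frac1q=\frac12$ and $u\in L^{q,\infty}L^p$. Since $q>2$, this gives $\int_{T-\tau}^T\|u\|_p^2\,dt\le C\tau^{2/p}$. Let $\PP$ now denote the Helmholtz projection and $S(t)$ the Stokes semigroup with viscosity $\nu$. The projection is bounded on $L^q(\Omega)$ \cite{FM}, and the semigroup is uniformly bounded on the solenoidal subspace $L^q_\sigma(\Omega)$ \cite{Giga}.

Choose $t$ as in \eqref{e:choice} with $\gamma=1$, and put $K=M\tau^{-1/2}$ and $\varphi=\PP T_K(u(t))$. Then
\[
\|\varphi\|_2\le E_0^{1/2},\qquad\|\varphi\|_q\le CK^{2/p},\qquad\|u(t)-\varphi\|_2\le H_K(t)^{1/2}\le CM^{1-p/2}.
\]
We use Duhamel's formula
\[
\langle S(T-t)u(t)-u(T),\varphi\rangle=\int_t^T\langle u\cdot\n u,S(T-s)\varphi\rangle\,ds .
\]
It holds for Stokes eigenfunctions $\varphi$ by the weak formulation, and for all $\varphi\in L^q_\sigma$ by density. Since $\frac1p+\frac12+\frac1q=1$, the right side is bounded by
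\[
CK^{2/p}\int_t^T\|u\|_p\|\n u\|_2\,ds\le CM^{2/p}D(\tau)^{1/2}.
\]
By the spectral theorem and \eqref{e:choice},
\[
\|u(t)-S(T-t)u(t)\|_2\le(\nu\tau)^{1/2}\|\n u(t)\|_2\le CD(\tau)^{1/2}.
\]
Hence $\langle u(t)-u(T),\varphi\rangle\to0$ as $\tau\to0$, and \eqref{e:dual} gives $\Theta\le CM^{1-p/2}$ for every $M$. Therefore $\Theta=0$.
\end{proof}

\end{document}
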